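# Cohen–Macaulay squarefree powers of edge ideals of arbitrary graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every $q\ge3$ we classify all graphs whose edge ideal has a Cohen–Macaulay $q$th squarefree power. The answer consists of two infinite families and one sporadic graph, and it does not depend on the field. For $q=2$ we give a necessary and sufficient criterion in terms of independence complexes, and show that the answer can depend on the characteristic. This extends a theorem of Ghosh and Selvaraja from very well-covered graphs to all graphs. It also proves the classification, suggested by Ficarra and Moradi, of the graphs all of whose squarefree powers are Cohen–Macaulay.

## 1. Introduction

Let $G$ be a finite simple graph on $V$, let $\Bbbk$ be a field, and let $R=\Bbbk[x_v:v\in V]$. The squarefree power $I(G)^{[q]}$ is generated by the monomials $\prod_{v\in V(M)}x_v$, where $M$ is a matching with $q$ edges. It is nonzero when $q$ is at most the matching number $\nu(G)$. We call it *Cohen–Macaulay* (CM) if $R/I(G)^{[q]}$ is. Isolated vertices do not affect this property.

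We call $I(G)^{[q]}$ *Veronese* if it contains all squarefree monomials of degree $2q$. Equivalently, every set of $2q$ vertices induces a graph with a perfect matching. The *whisker graph* $W(H)$ is obtained by attaching one pendant edge to each vertex of $H$. Forests have infinite girth.

### Previous results

- Das, Roy and Saha [DRS] proved that all squarefree powers of a CM forest are CM.
- Ficarra and Moradi [FM] determined when the last power $I(G)^{[\nu(G)]}$ is CM. They also classified the chordal, Cameron–Walker and very well-covered graphs all of whose powers are CM. Their computations suggested that on $n\ge5$ vertices there are only two such graphs besides the complete graph and the CM forests, over every field.
- Ghosh and Selvaraja [GS] posed the *range problem*: given $G$, for which $q$ is $I(G)^{[q]}$ CM? They solved it for very well-covered graphs. For such a graph and $q\ge2$, the power is CM exactly when $|V|=2q$, or $G=W(H)$ with $\operatorname{girth}(H)\ge2q$.
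- Navarra, Qureshi and Terai [NQT] settled the case of independence number two.

### New results

We solve the range problem for all graphs and all $q\ge2$.

**Theorem A.** *Let $G$ have no isolated vertices and let $3\le q\le\nu(G)$. Over any field, $I(G)^{[q]}$ is CM if and only if one of the following holds:*

1. *every set of $2q$ vertices induces a graph with a perfect matching;*
2. *$G=W(H)$ with $\operatorname{girth}(H)\ge2q$;*
3. *$q=3$ and $G=C_7\sqcup K_2$.*

For $S\subseteq V$ let $G_S=G-N[S]$, where $N[S]$ is the closed neighbourhood. Let $X$ and $X_S$ be the independence complexes of $G$ and $G_S$. We write simplicial chains in the exterior algebra on generators $e_v$, and let $U$ be the span of the differences $e_v-e_w$.

**Theorem B.** *Let $G$ have no isolated vertices, independence number $\alpha$, and $\nu(G)\ge2$. Then $I(G)^{[2]}$ is CM if and only if it is Veronese or all of the following hold.*

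- **(B1)** *$\Bbbk[X_v]$ is CM of dimension $\alpha-1$ for every vertex $v$.*
- **(B2)** *$\operatorname{depth}\Bbbk[X_{ab}]\ge\alpha-2$ for every edge $ab$.*
- **(B3)** *$\Bbbk[X_{abc}]$ is CM of dimension $\alpha-2$ for every triangle $abc$.*
- **(B4)** *$\widetilde H_i(X)=0$ for $i<\alpha-2$, and $U\otimes\widetilde H_{\alpha-2}(X)$ is spanned by the tensors $(e_b-e_a)\otimes[(e_c-e_a)z]$. Here $Q=\{a,b,c\}$ is a triangle or an edge (with $b=c$), and $z$ is an $(\alpha-3)$-cycle of $X_Q$.*

Condition (B4) is automatic if $G$ is CM. No field-independent list can replace Theorem B: Example 8 is a graph on 13 vertices whose second power is CM exactly when $\operatorname{char}\Bbbk\ne2$.

A graph is *König–Egerváry* if $\alpha(G)+\nu(G)=|V|$. This class contains all bipartite graphs and all very well-covered graphs, so the next result contains the main theorem of [GS].

**Corollary C.** *Let $G$ be König–Egerváry without isolated vertices, and let $2\le q\le\nu(G)$. Then $I(G)^{[q]}$ is CM if and only if $|V|=2q$, or $G=W(H)$ with $\operatorname{girth}(H)\ge2q$.*

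We also prove the classification suggested in [FM].

**Corollary D.** *Let $G$ have no isolated vertices. Over any field, all nonzero squarefree powers of $I(G)$ are CM if and only if $G$ is a complete graph, the whisker graph of a forest, or the complement of a path or a cycle on at least four vertices.*

The proof of Theorem A uses general upper bounds for the depth to show that a graph with a non-Veronese CM power is well-covered of girth at least six. We then apply the following result.

**Theorem (Finbow–Hartnell–Nowakowski [FHN]).** *A connected well-covered graph of girth at least six is $K_1$, $C_7$, or a whisker graph.*

## 2. Preliminaries

Write $\gamma(G)$ for the domination number and $\iota(G)$ for the least size of a maximal independent set. Thus $\gamma\le\iota\le\alpha$, and $G$ is *well-covered* if $\iota=\alpha$. A *localization* of $G$ is a graph $G_\tau$ with $\tau$ independent, possibly empty. If $G$ is well-covered, then so is $G_\tau$, and $\alpha(G_\tau)=\alpha(G)-|\tau|$.

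Put $\nu(F)=\nu(G[F])$ and
$$\Delta_q=\Delta_q(G)=\{F\subseteq V:\nu(F)<q\}.$$
Then $R/I(G)^{[q]}=\Bbbk[\Delta_q]$. Adding a vertex to $F$ raises $\nu(F)$ by at most one. Hence, if $\nu(F)<q\le\nu(G)$,
$$\dim\Bbbk[\Delta_q]\ge |F|-\nu(F)+q-1.\tag{1}$$
In particular $\dim\Bbbk[\Delta_q]\ge\alpha(G)+q-1$. If the power is Veronese, then $\Delta_q$ is a skeleton of a simplex, and $\Bbbk[\Delta_q]$ is CM of dimension $2q-1$. Otherwise the dimension is at least $2q$.

All homology has coefficients in $\Bbbk$. Hochster's formula [BH, Theorem 5.3.8] gives
$$\operatorname{depth}\Bbbk[\Delta]=\min\{|\sigma|+i+1:\widetilde H_i(\operatorname{lk}_\Delta\sigma)\ne0\}.\tag{2}$$

Let $\mathcal E$ be the exterior algebra on the $e_v$, with monomial basis $e_F$. Put $\ell_S=\sum_{v\in S}e_v$. The chains of a complex are spanned by its faces, and the boundary is the derivation with $\partial e_v=1$. Its cochains are $\mathcal E$ modulo the nonfaces, and the coboundary is multiplication by $\ell_V$. We pair them by declaring the $e_F$ orthonormal.

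Let $J_q$ be the span of the $e_F$ with $\nu(F)\ge q$, so that $J_pJ_q\subseteq J_{p+q}$. Define
$$Z_q(G)=\{z\in J_q:\ z\text{ is homogeneous of degree }2q,\ \ell_Vz=0\}.$$
The complex $(\mathcal E,\ell_V)$ is exact and $J_q$ vanishes below degree $2q$. Therefore $Z_q(G)\cong\widetilde H^{2q-2}(\Delta_q)$. By [EHHS, Propositions 1.1 and 2.1], for $q\le\nu(G)$,
$$\operatorname{depth}\Bbbk[\Delta_q]\ge2q-1,\quad\text{with equality if and only if }Z_q(G)\ne0.\tag{3}$$
Complementation of sets, with the usual signs, turns multiplication by $\ell_V$ into $\partial$. Hence
$$Z_q(G)\cong\{\text{simplicial cycles supported on the sets }V\setminus V(M),\ M\text{ a }q\text{-matching}\}.\tag{4}$$

## 3. Upper bounds for the depth

A *biclique* is a complete bipartite subgraph with both sides nonempty, not necessarily induced. A cycle is *dominating* if its vertex set is.

**Lemma 1.** *We have $Z_q(G)\neq0$ in each of the following cases.*

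*(a) $V$ can be partitioned into the vertex sets of $q$ bicliques.*

*(b) $G$ has no isolated vertices and $\gamma(G)\le q\le\nu(G)$.*

*(c) $G$ has a dominating cycle of length $m$, and $m/2<q\le\nu(G)$.*

Part (c) extends the minimum-depth results for dominating cliques in [EHHS] and for whiskered cycles in [GS].

*Proof.* (a) If the bicliques have sides $A_i,B_i$, take $z=\prod_i\ell_{A_i}\ell_{B_i}\in J_q$. Its linear factors are independent and sum to $\ell_V$. So $z\ne0$ and $\ell_Vz=0$.

(b) By (a), it suffices to partition $V$ into $q$ stars, each with at least one edge.

A minimum dominating set gives a partition into $\gamma(G)$ stars, with single vertices allowed, and no partition uses fewer. Suppose $\{v\}$ is one of these stars, and let $u$ be a neighbour of $v$. If $u$ could serve as the centre of its own star, we could merge the two stars. So $u$ is a leaf of a star with at least three vertices, and we move $u$ to the star of $v$. Repeating this removes all single vertices.

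Now suppose $V$ is partitioned into $t<\nu(G)$ stars, each with an edge and a chosen centre. Form a matching $M$ by taking one edge from each. Let $v_0v_1\cdots v_{2k+1}$ be a shortest $M$-augmenting path, and let $M'$ be the augmented matching. Attach every vertex outside $V(M')$ to its old centre.

No edge of $M'$ receives vertices at both ends. Indeed, an edge of $M$ contains only one centre. If $v_{2i}$ receives a vertex $x$, then $v_0\cdots v_{2i}x$ is augmenting. Thus $i=k$, and the other end $v_{2k+1}$ is not a centre. We have therefore partitioned $V$ into $t+1$ stars, and (b) follows by induction.

(c) Let the cycle be $C=c_1\cdots c_m$ and put $k=2q-m\ge1$. Partition $V\setminus V(C)$ into possibly empty sets $L_i\subseteq N(c_i)$. Call a sequence $i_1<\dots<i_k$ in $\{1,\dots,m\}$ *alternating* if consecutive terms have opposite parity. Set
$$w=\sum_{\text{alternating}}(-1)^{(k+1)i_1}\,\ell_{L_{i_1}}\cdots\ell_{L_{i_k}},\qquad z=e_{V(C)}w.$$
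Since $k\equiv m\pmod2$, the vertices $c_{i_1},\dots,c_{i_k}$ cut $C$ into arcs of odd length. The remaining vertices of $C$ therefore have a perfect matching. Thus $z\in J_q$, and $z$ has degree $2q$.

Consider the coefficient of $\ell_{L_{j_0}}\cdots\ell_{L_{j_k}}$, for $j_0<\dots<j_k$, in the formal expansion of $(\sum_i\ell_{L_i})w$. It is a signed sum over those terms of the sequence whose deletion leaves an alternating sequence.

- If $j_0,\dots,j_k$ is alternating, only $j_0$ and $j_k$ contribute. Their sum is $(-1)^{(k+1)j_1}+(-1)^k(-1)^{(k+1)j_0}=0$.
- If $j_t\equiv j_{t+1}\pmod 2$, only these two terms can contribute. Their deletions leave the same parity pattern, so the contributions cancel.

Hence $z\in Z_q(G)$. It is nonzero if $B=\{i:L_i\ne\emptyset\}$ contains an alternating sequence of length $k$.

Suppose $B$ contains no such sequence. If $B=\emptyset$, then $\gamma(G)\le\lceil m/2\rceil\le q$. Otherwise the vertices $c_i$, $i\in B$, cut $C$ into arcs. If $r$ arcs have odd length, then $B$ contains an alternating sequence of length $r$, so $r<k$. Take every second vertex of each arc, starting with its initial vertex. This gives a dominating set of $G$ of size $(m+r)/2<q$. In both cases (b) applies. ∎

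The next lemma transfers homology from a localization to higher powers of the whole graph. Related localization arguments appear in [FM] and, for ordinary powers, in [WL].

**Lemma 2.** *Let $\tau$ be independent, and let $s_1u_1,\dots,s_tu_t$ be a matching with all $s_h\in\tau$.*

*(a) If $G_\tau$ has a vertex, $\widetilde H^i(\Delta_p(G_\tau))\ne0$, and $0\le j\le t$, then*
$$\operatorname{depth}\Bbbk[\Delta_{p+j}(G)]\le|\tau|+i+j+1.$$

*(b) If $\tau$ is a maximal independent set and $0\le j<t$, then $\operatorname{depth}\Bbbk[\Delta_{j+1}(G)]\le|\tau|+j$.*

*Proof.* Put $V'=V(G_\tau)$. Partition $N(\tau)$ into possibly empty sets $L_s\subseteq N(s)$, $s\in\tau$, with $u_h\in L_{s_h}$.

(a) Choose an $i$-cycle $c$ of $\Delta_p(G_\tau)$ and a form $\phi$ on $V'$ representing a cocycle, with $\langle\phi,c\rangle\ne0$. Thus $\ell_{V'}\phi\in J_p$.

Fix $w\in V'$ and write $\phi=e_w\phi_1+\phi_0$, where $\phi_0,\phi_1$ do not involve $e_w$. Subtracting the coboundary $\ell_{V'}\phi_1$, we may assume that $\phi$ does not involve $e_w$. The terms of $\ell_{V'}\phi$ containing $e_w$ now sum to $e_w\phi$. Hence $e_w\phi\in J_p$, and so $\phi\in J_{p-1}$.

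Let $\Lambda$ be the link of $\tau$ in $\Delta_{p+j}(G)$, and put
$$\Phi=\ell_{L_{s_1}}\cdots\ell_{L_{s_j}}\phi,\qquad c'=(e_{u_1}-e_w)\cdots(e_{u_j}-e_w)\,c.$$
Since $e_s\ell_{L_s}\in J_1$, we have:

- $\ell_{L_s}\Phi=0$ for $s\in\{s_1,\dots,s_j\}$;
- $e_\tau\ell_{L_s}\Phi\in J_{j+1}J_{p-1}$ for every other $s\in\tau$;
- $e_\tau\ell_{V'}\Phi\in J_jJ_p$.

Therefore $e_\tau\ell_{V\setminus\tau}\Phi\in J_{p+j}$, so $\Phi$ is a cocycle of $\Lambda$.

Each set in the support of $c'$ arises by adding $j$ vertices to a face $F$ of $\Delta_p(G_\tau)$. Since $\nu(\tau\cup F)=\nu(F)<p$, these sets lie in $\Lambda$. Also $\partial c'=0$. Finally, $\Phi$ does not involve $e_w$, so $\langle\Phi,c'\rangle=\langle\phi,c\rangle\ne0$. Thus $\widetilde H_{i+j}(\Lambda)\ne0$, and (2) applies.

(b) Here $V'=\emptyset$. Use the same $\Phi$ and $c'$ with $p=1$, $i=-1$, $\phi=c=1$ and $w=u_{j+1}$. ∎

**Proposition 3.** *If $G$ has no isolated vertices, then*
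$$\operatorname{depth}\Bbbk[\Delta_q]\le\iota(G)+q-1\quad\text{for }1\le q\le\gamma(G),$$
$$\operatorname{depth}\Bbbk[\Delta_q]=2q-1\quad\text{for }\gamma(G)\le q\le\nu(G).$$

*Proof.* The equality follows from Lemma 1(b) and (3). For the inequality, take a maximal independent set $\tau$ of size $\iota(G)$. The edges between $\tau$ and $V\setminus\tau$ form a spanning bipartite graph without isolated vertices. Each of its vertex covers dominates $G$. By König's theorem it has a matching of size $\gamma(G)\ge q$. Apply Lemma 2(b) with $j=q-1$. ∎

## 4. Excluding short cycles

**Lemma 4 (Berge [B]).** *In a well-covered graph without isolated vertices, every independent set $\tau$ can be matched into $N(\tau)$. In particular $\alpha\le\nu$.*

*Proof.* Otherwise Hall's theorem gives an inclusion-minimal independent set $\tau$ with $|N(\tau)|<|\tau|$. Choose a maximum independent set $S$ meeting $N(\tau)$. Since $(S\setminus N(\tau))\cup\tau$ is independent, $|\tau\setminus S|\le|N(\tau)\cap S|$. Since $\tau\cap S\ne\tau$, minimality gives $|\tau\cap S|\le|N(\tau\cap S)|\le|N(\tau)\setminus S|$. Adding the inequalities gives a contradiction. ∎

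For $q\ge2$, call $G$ *$q$-tight* if it is well-covered and every localization $G'$, with $\alpha'=\alpha(G')$, satisfies the following.

- **(T1)** $|F|-\nu(F)\le\alpha'$ for all $F\subseteq V(G')$ with $\nu(F)<q$.
- **(T2)** If $\alpha'\ge2$, then $Z_p(G')=0$ for $p=\min\{q,\alpha'-1\}$.

**Proposition 5.** *Let $G$ have no isolated vertices and let $2\le q\le\nu(G)$. Suppose $I(G)^{[q]}$ is CM and not Veronese. Then $q<\alpha(G)$, $\dim\Bbbk[\Delta_q]=\alpha(G)+q-1$, and $G$ is $q$-tight.*

*Proof.* The depth is at least $2q$, so Proposition 3 gives $q<\gamma\le\alpha$ and
$$\alpha+q-1\le\dim\Bbbk[\Delta_q]=\operatorname{depth}\Bbbk[\Delta_q]\le\iota+q-1.$$
Thus $G$ is well-covered and the dimension is $\alpha+q-1$. For $G'=G_\tau$, condition (T1) follows by applying (1) to $F\cup\tau$.

For (T2), put $j=q-p$. Since $q<\alpha=\alpha'+|\tau|$, we have $0\le j\le|\tau|$. If $Z_p(G')\ne0$, then Lemma 4 and Lemma 2(a), with $i=2p-2$, give
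$$\operatorname{depth}\Bbbk[\Delta_q]\le|\tau|+p+q-1<\alpha+q-1,$$
a contradiction. ∎

**Lemma 6.** *Let $G$ be $q$-tight, let $C$ be a cycle of length $m<2q$, and let $\tau$ be a maximal independent set of $G_{V(C)}$. Then $C$ is a dominating cycle of $G_\tau$, and $\alpha(G_\tau)\le m/2+1$. In particular, if $W(H)$ is $q$-tight, then $\operatorname{girth}(H)\ge2q$.*

*Proof.* No vertex of $\tau$ has a neighbour on $C$, and $\tau$ dominates $G_{V(C)}$. This proves the first assertion. So $G_\tau$ is connected and well-covered, and Lemma 4 gives $\nu(G_\tau)\ge\alpha(G_\tau)$. If $\alpha(G_\tau)>m/2+1$, the integer $p$ in (T2) satisfies $m/2<p\le\nu(G_\tau)$. This contradicts Lemma 1(c).

Now let $G=W(H)$, and suppose a shortest cycle $C$ has length $m<2q$. Let $\tau$ consist of the leaves attached to the vertices of $H$ outside $C$. Then $G_\tau=W(C)$ has independence number $m>m/2+1$, a contradiction. ∎

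**Proposition 7.** *A $q$-tight graph with $q\ge3$ has girth at least six.*

*Proof.* **Step 1: every localization $G'$ with $\alpha'\le2$ is a forest on at most four vertices.**

A set of five vertices would violate (T1). If $G'$ has a cycle, then (T1) forces $\alpha'=2$. A $4$-cycle would be a spanning biclique, so $Z_1(G')\ne0$, contrary to (T2).

If $G'$ has a triangle, it has a fourth vertex because $\alpha'=2$. If that vertex is isolated, then $V(G')$ violates (T1). Otherwise any of its neighbours forms a maximal independent set of size one, contrary to well-coveredness.

**Step 2: reduction to at most eight vertices.**

Let $C$ be a cycle of length $m\le5$, and let $G'$ be the localization from Lemma 6. By Step 1, $3\le\alpha'\le m/2+1$. Thus $m\ne3$, so $G$ is triangle-free. Moreover $\alpha'=3$, and (T2) gives $Z_2(G')=0$.

Put $n=|V(G')|$. Lemma 4 gives $\nu(G')\ge3$, so $n\ge6$. Neighbourhoods are independent, so all degrees in $G'$ are at most $3$. Step 1 applied to $G'_v$ shows that all degrees are at least $n-5$. Hence $n\in\{6,7,8\}$.

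**Step 3: each value of $n$ is impossible.** By Lemma 1(a), $G'$ cannot be partitioned into two bicliques.

*Case $n=6$.* Choose a perfect matching and write $\bar v$ for the partner of $v$. For each edge $ab$, the complement of $\{\bar a,\bar b\}$ is covered by a $2$-matching. The pairs $\{\bar a,\bar b\}$, for $ab\in E(C)$, support a nonzero $1$-cycle. By (4), $Z_2(G')\ne0$.

*Case $n=8$.* Now $G'$ is cubic. A cubic graph of girth at least five has at least $1+3+6$ vertices, so $G'$ has a $4$-cycle. This cycle is induced and sends four edges to the other four vertices. Those vertices span $(12-4)/2=4$ edges and no triangle, so they form another $4$-cycle. This is a partition into two bicliques.

*Case $n=7$, with a $4$-cycle $abcd$.* If the other three vertices induce a connected graph, they span a star, and we have two bicliques. Otherwise one of them, $u$, is adjacent to neither of the other two, $x$ and $y$. Since $\deg u\ge2$ and there are no triangles, we may assume that $u$ is adjacent to $a$ and $c$. Then $N(a)=N(c)=\{b,d,u\}$. As $\{a,c,x,y\}$ is not independent, $xy$ is an edge. Thus $K_{2,3}$ and $K_2$ partition $V(G')$.

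*Case $n=7$, with no $4$-cycle.* Then $C$ is a dominating $5$-cycle. Each of the other vertices $x,y$ has exactly one neighbour on $C$, since two neighbours would create a $3$- or $4$-cycle. As degrees are at least two, $xy$ is an edge. The neighbours of $x$ and $y$ on $C$ are therefore distinct and nonadjacent. They form a maximal independent set of size two, contrary to well-coveredness. ∎

## 5. Proof of Theorem A

### Necessity

Suppose the power is CM and not Veronese. By Propositions 5 and 7, $G$ is $q$-tight, has girth at least six, and satisfies $\alpha>q$. By [FHN], every component is $C_7$ or a whisker graph. If no component is $C_7$, then Lemma 6 gives case 2.

Otherwise write $G=C_7\sqcup G''$ and let $\tau$ be a maximal independent set of $G''$. Then $G_\tau=C_7$ and $|\tau|=\alpha-3\ge1$. If $q\ge4$, then $F=V(C_7)$ violates (T1), since $7-3>3$. So $q=3$.

The complex $\Delta_1(C_7)$ is connected, with 7 vertices, 14 edges and 7 triangles. Its Euler characteristic is zero, so
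$$\widetilde H^1(\Delta_1(C_7))\ne0.\tag{5}$$
If $|\tau|\ge2$, then Lemma 4 and Lemma 2(a), with $p=i=1$ and $j=2$, bound the depth by $|\tau|+4=\alpha+1$. But the dimension is $\alpha+2$. Hence $\alpha(G'')=1$. Since $G''$ has no triangles or isolated vertices, $G''=K_2$.

### Sufficiency

Case 1 is the Veronese case.

**Case 2.** This is due to [GS]. We include a short proof based on their use of leaves. It works for all $1\le q\le n=|V(H)|$ with $\operatorname{girth}(H)\ge 2q$.

Write $h'$ for the leaf attached to $h\in V(H)$. For $F\subseteq V$ put
$$A(F)=\{h\in V(H):h,h'\in F\},\qquad P(F)=\{h\in V(H):h\in F,\ h'\notin F\}.$$
Every pendant edge belongs to some maximum matching, so induction gives $\nu(F)=|A(F)|+\nu(P(F))$.

Let $\Lambda(\sigma)=\{F\subseteq V\setminus\sigma:\nu(\sigma\cup F)<q\}$. We show by descending induction on $|\sigma|$ that its homology vanishes outside degree $n+q-2-|\sigma|$. This implies that all facets of $\Delta_q$ have $n+q-1$ elements and, by (2), that the depth is $n+q-1$.

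If $\sigma$ is not a face, then $\Lambda(\sigma)$ is void, so assume it is a face. If deleting some $u\notin\sigma$ from $\Lambda(\sigma)$ leaves a cone, then
$$\widetilde H_i(\Lambda(\sigma))\cong\widetilde H_{i-1}(\Lambda(\sigma\cup\{u\})),$$
and induction applies. If $\sigma$ misses a pair $\{h,h'\}$, deleting $h$ leaves a cone with apex $h'$. So assume that $\sigma$ meets every pair.

The graph $H[P(\sigma)]$ has no $q$-matching, so the girth assumption makes it a forest. Suppose it has a leaf $a$ with neighbour $b$. For $F\supseteq\sigma$ avoiding $a'$ and $b'$, we have $a,b\in P(F)\subseteq P(\sigma)$. Removing $b$ therefore lowers $\nu(P(F))$ by one, and $\nu(F\cup\{b'\})=\nu(F)$. Thus deleting $a'$ leaves a cone with apex $b'$.

Finally, suppose $P(\sigma)$ is independent. Then $\Lambda(\sigma)$ consists of all subsets of $V\setminus\sigma$ of size at most $q-1-|A(\sigma)|$. Its homology lies in degree $q-2-|A(\sigma)|=n+q-2-|\sigma|$.

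**Case 3.** Label $C_7$ by $\mathbb Z/7$ and let the extra edge be $xy$. The complements of the vertex sets of $3$-matchings are
$$\{x,y,i\},\qquad\{i-1,i,i+1\},\qquad\{i,i+1,i+4\}\qquad(i\in\mathbb Z/7).$$
Every pair of vertices lies in one of these triples. So every set of seven vertices contains a $3$-matching, and $\dim\Bbbk[\Delta_3]\le6$.

Consider a $2$-cycle supported on these triples. The pair $\{x,i\}$ lies only in $\{x,y,i\}$, and the pair $\{i-1,i+1\}$ lies only in $\{i-1,i,i+1\}$. So the first two types have coefficient zero. Among the remaining triples, $\{i,i+1\}$ lies only in $\{i,i+1,i+4\}$. The cycle is therefore zero. By (4) and (3), the depth is at least $6$. ∎

## 6. Proofs of the corollaries

*Proof of Corollary C.* Sufficiency follows from Section 5, since $|V|=2q$ makes the power Veronese.

For necessity, note that $\alpha+\nu=|V|\ge2\nu$ gives $\nu\le\alpha$. If the power is Veronese, then (1) gives $\alpha\le q\le\nu$, so $|V|=2q$.

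Otherwise $G$ is $q$-tight by Proposition 5, and Lemma 4 gives $\alpha=\nu$. Thus $G$ has a perfect matching $M$, and every maximal independent set meets every edge $xy$ of $M$. Consequently each neighbour of $x$ is adjacent to each neighbour of $y$. Otherwise those neighbours would extend to a maximal independent set avoiding both $x$ and $y$.

Suppose neither $x$ nor $y$ is a leaf. Choose $a\in N(x)\setminus\{y\}$ and $b\in N(y)\setminus\{x\}$. Then $axyb$ is a $4$-cycle, $N(x)\subseteq N(b)$, and $N(y)\subseteq N(a)$. Let $\tau$ be a maximal independent set of $G_{ab}$. The graph $G'=G_\tau$ contains this $4$-cycle and is dominated by the edge $ab$.

By Lemma 4, Lemma 1(b) and (T2), we have $\alpha(G')\le2$. Lemma 4 also gives $|V(G')|\le|V|-2|\tau|=2\alpha(G')$. So $\alpha(G')=2$ and the $4$-cycle spans $G'$. Then $Z_1(G')\ne0$, contrary to (T2).

Hence $G$ is a whisker graph, and Lemma 6 gives the girth bound. ∎

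*Proof of Corollary D.* If $\nu(G)=1$, then $G$ is a star or a triangle. The CM graphs among these are $K_2$ and $K_3$. So assume $\nu(G)\ge2$.

A graph on four vertices has no perfect matching exactly when its edges lie in a star or a triangle. Thus $I(G)^{[2]}$ is Veronese exactly when the complement $\overline G$ is triangle-free with maximum degree at most two. In that case all higher nonzero powers are Veronese, since edges can be removed from any larger even set until four vertices remain. Also $\Delta_1(G)=\overline G$, which is CM exactly when it is edgeless or connected. This yields precisely the complete graphs and the complements of paths and cycles.

Whisker graphs of forests have all powers CM by Section 5.

It remains to consider $G$ with all powers CM and $I(G)^{[2]}$ not Veronese. Then $G$ is $2$-tight and $3\le\alpha\le\nu$. We claim that $G$ is $3$-tight. If $I(G)^{[3]}$ is not Veronese, this is Proposition 5. If it is Veronese, then (1) gives $5=\dim\Bbbk[\Delta_3]\ge\alpha+2$, so $\alpha=3$. Now (T1) follows from (1) as before, and (T2) is the same condition for $q=2$ and $q=3$.

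By Proposition 7 and [FHN], every component is $C_7$ or a whisker graph. A component $C_7$ would make the $2$-dimensional complex $\Delta_1(C_7)$ a link in the CM complex $\Delta_1(G)$, contrary to (5). Hence $G=W(H)$ with $n=|V(H)|=\alpha\ge3$.

By (1), $I(G)^{[n-1]}$ is not Veronese. Proposition 5 and Lemma 6 give $\operatorname{girth}(H)\ge2n-2>n$, so $H$ is a forest. ∎

## 7. The second power

The graphs $G_{ab}$ also govern the second symbolic power [HMT]. The conditions needed here are different.

*Proof of Theorem B.* Put $Y=\Delta_2(G)$ and assume that the power is not Veronese.

**Step 1: if $\Bbbk[Y]$ is CM, then (B1)–(B3) hold.**

By Proposition 5, $G$ is well-covered and $\dim\Bbbk[Y]=\alpha+1$. Let $\tau$ be a nonempty independent set that is not maximal. If $\widetilde H^i(X_\tau)\ne0$, then Lemma 2(a) with $p=j=1$ gives $i\ge\alpha-|\tau|-1=\dim X_\tau$. Reisner's criterion gives (B1).

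For a triangle $abc$ we have $X_{abc}=\operatorname{lk}_Y\{a,b,c\}$, which gives (B3).

The link of an edge $ab$ in $Y$ is $X_a\cup\Lambda$, where
$$\Lambda=X_b\cup\bigcup_{c\in N(a)\cap N(b)}c*X_{abc}.$$
The kernel of $\Bbbk[\Lambda]\to\Bbbk[X_b]$ is $\bigoplus_c x_c\Bbbk[x_c]\otimes\Bbbk[X_{abc}]$. By (B1) and (B3), $\Bbbk[\Lambda]$ has depth $\alpha-1$. Since $X_a\cap\Lambda=X_{ab}$, there is an exact sequence
$$0\to\Bbbk[X_a\cup\Lambda]\to\Bbbk[X_a]\oplus\Bbbk[\Lambda]\to\Bbbk[X_{ab}]\to0.$$
Its first two modules have depth $\alpha-1$, so the depth lemma gives (B2).

From now on assume (B1)–(B3). We show that $\Bbbk[Y]$ is CM if and only if (B4) holds.

**Step 2: decomposing $Y\setminus X$.**

Let $\mathcal F$ be a difference of two simplicial complexes and let $\sigma\subseteq V$. Write $C^\sigma(\mathcal F)$ for the relative chain complex spanned by the $e_F$ with $\sigma\subseteq F\in\mathcal F$, graded by $|F|$. Write $H^\sigma_i(\mathcal F)$ for its homology. For a complex $\Delta$ we have $H^\sigma_i(\Delta)=\widetilde H_{i-|\sigma|-1}(\operatorname{lk}_\Delta\sigma)$. By (2), the depth is the least $i$ for which some $H_i^\sigma(\Delta)$ is nonzero.

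The edges induced by a set in $Y\setminus X$ form a star or a triangle. By (1) and (B3), $\dim\Bbbk[Y]=\alpha+1$. So we must decide when $H_i^\sigma(Y)=0$ for all $\sigma$ and all $i\le\alpha$. Fix $i\le\alpha$.

Let $\mathcal S_v$ be the family of sets that induce at least one edge, with all induced edges containing $v$. Put $\mathcal S=\bigcup_v\mathcal S_v$. For an edge or triangle $Q$, put $\mathcal S_Q=\{Q\cup F:F\in X_Q\}$. There are exact sequences
$$0\to\bigoplus_{\text{edges }Q}C^\sigma(\mathcal S_Q)\to\bigoplus_vC^\sigma(\mathcal S_v)\to C^\sigma(\mathcal S)\to0,\tag{6}$$
$$0\to C^\sigma(\mathcal S)\to C^\sigma(Y\setminus X)\to\bigoplus_{\text{triangles }Q}C^\sigma(\mathcal S_Q)\to0.\tag{7}$$

We have $H^\sigma_k(\mathcal S_Q)\cong H^{\sigma\setminus Q}_{k-|Q|}(X_Q)$. By (B2) and (B3), this vanishes for $k<\alpha$ if $Q$ is an edge, and for $k\le\alpha$ if $Q$ is a triangle. Therefore
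$$\pi:\bigoplus_vH^\sigma_i(\mathcal S_v)\longrightarrow H_i^\sigma(Y\setminus X)$$
is surjective, and it is bijective if $i<\alpha$.

Removing $v$ identifies $\mathcal S_v$ with $X\setminus(v*X_v)$. By (B1), $\Bbbk[v*X_v]$ has depth $\alpha$. Hence
$$H_i^\sigma(\mathcal S_v)\cong H_{i-1}^{\sigma\setminus\{v\}}(X).\tag{8}$$
Again by (B1), this vanishes unless $\sigma\subseteq\{v\}$.

**Step 3: reduction to $\sigma=\emptyset$.**

For $\sigma\in X$, choose $w\notin\sigma$. Adding $w$ to any face of $\operatorname{lk}_X\sigma$ gives a face of $\operatorname{lk}_Y\sigma$, so the inclusion of these links factors through a cone. For $\sigma\notin X$ we have $C^\sigma(X)=0$. In both cases
$$H_i^\sigma(Y)\cong\ker\bigl(H_i^\sigma(Y\setminus X)\to H^\sigma_{i-1}(X)\bigr).\tag{9}$$
By Step 2, this vanishes when $|\sigma|\ge2$.

For $\sigma=\{v\}$, the group $H_i^{\sigma}(Y\setminus X)$ is spanned by classes $[e_vz]$, with $z$ a cycle of $X$. For $w\ne v$, the chain $(e_v-e_w)z$ is a cycle of $Y$. It maps to $[e_vz]$, because $H_i^{\sigma}(\mathcal S_w)=0$. Thus $H_i^\emptyset(Y)\to H_i^{\sigma}(Y)$ is surjective. It therefore suffices to consider $\sigma=\emptyset$.

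**Step 4: the case $\sigma=\emptyset$.**

By (8), the source of $\pi$ is $\Bbbk^V\otimes\widetilde H_{i-2}(X)$, and $\pi(u\otimes[z])=[uz]$. The connecting map in (9) sends this class to $(\partial u)[z]$. Hence
$$H_i^\emptyset(Y)\cong\bigl(U\otimes\widetilde H_{i-2}(X)\bigr)/\ker\pi.$$
For $i<\alpha$ the kernel is zero, which gives the first part of (B4).

For $i=\alpha$, the kernel is spanned by the classes coming from edges in (6) and by lifts of the connecting images of triangles in (7). Let $z$ be an $(\alpha-3)$-cycle of $X_Q$.

- If $Q=\{a,b\}$, then $e_ae_bz=e_a(e_b-e_a)z=e_b(e_b-e_a)z$. Its image in (6) is $\pm(e_b-e_a)\otimes[(e_b-e_a)z]$.
- If $Q=\{a,b,c\}$, then $\partial(e_ae_be_cz)=(e_b-e_a)(e_c-e_a)z$. This lifts to $(e_b-e_a)\otimes[(e_c-e_a)z]$.

These are exactly the tensors in (B4). ∎

**Example 8 (dependence on the field).** We use a flag triangulation of the projective plane on eleven vertices; compare Katzman's examples [K]. Let $\Gamma$ have vertices $o,a_j,b_j$ for $j\in\mathbb Z/5$, and edges
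$$oa_j,\quad a_ja_{j+2},\quad b_jb_{j+1},\quad a_jb_{j-1},\quad a_jb_j,\quad a_jb_{j+1}.$$
The neighbourhoods of $o$, $a_0$ and $b_0$ induce the cycles
$$a_0a_2a_4a_1a_3,\qquad o\,a_2b_1b_0b_4a_3,\qquad b_1a_0b_4a_4a_1.$$
So the clique complex of $\Gamma$ is a closed connected surface with Euler characteristic $11-30+20=1$. It is the real projective plane, and it is CM exactly when $\operatorname{char}\Bbbk\ne2$.

Up to rotation, the nonadjacent pairs of $\Gamma$ are $ob_0$, $a_0a_1$, $b_0b_2$ and $a_0b_{\pm2}$. They have common neighbours $a_0$, $o$, $b_1$ and $b_{\pm1}$, respectively. Up to rotation, the independent triples are $\{o,b_0,b_2\}$ and $\{a_0,a_1,b_3\}$, with common neighbours $a_1$ and $a_3$. Common neighbours of a triple are pairwise nonadjacent, since each edge lies in only two triangles. Hence the complement $\overline\Gamma$ satisfies (B1)–(B3) with $\alpha=3$.

Let $G=\overline\Gamma\sqcup K_2$. Then $\alpha(G)=4$, so $I(G)^{[2]}$ is not Veronese. Each complex in Theorem B is either the projective plane or the suspension of the corresponding complex for $\overline\Gamma$. If $\operatorname{char}\Bbbk\ne2$, then $G$ is CM and (B1)–(B4) hold. In characteristic two, (B1) fails at a vertex of $K_2$. Thus $I(G)^{[2]}$ is CM if and only if $\operatorname{char}\Bbbk\ne2$.

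## References

[B] C. Berge, *Some common properties for regularizable graphs, edge-critical graphs and B-graphs*, Ann. Discrete Math. 12 (1982), 31–44.

[BH] W. Bruns and J. Herzog, *Cohen–Macaulay Rings*, Cambridge University Press, 1993.

[DRS] K. K. Das, A. Roy and K. Saha, *Square-free powers of Cohen–Macaulay forests, cycles, and whiskered cycles*, arXiv:2409.06021.

[EHHS] N. Erey, J. Herzog, T. Hibi and S. Saeedi Madani, *The normalized depth function of squarefree powers*, Collect. Math. 75 (2024), 409–423; arXiv:2209.07847.

[FHN] A. Finbow, B. Hartnell and R. J. Nowakowski, *A characterization of well covered graphs of girth 5 or greater*, J. Combin. Theory Ser. B 57 (1993), 44–68.

[FM] A. Ficarra and S. Moradi, *Monomial ideals whose all matching powers are Cohen–Macaulay*, arXiv:2410.01666.

[GS] R. Ghosh and S. Selvaraja, *Cohen–Macaulay squarefree powers of edge ideals of very well-covered graphs*, arXiv:2603.02824.

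[HMT] D. T. Hoang, N. C. Minh and T. N. Trung, *Combinatorial characterizations of the Cohen–Macaulayness of the second power of edge ideals*, arXiv:1302.7076.

[K] M. Katzman, *Characteristic-independence of Betti numbers of graph ideals*, J. Combin. Theory Ser. A 113 (2006), 435–454.

[NQT] F. Navarra, A. A. Qureshi and N. Terai, *On the linearity of squarefree powers of edge ideals*, arXiv:2607.00838.

[WL] Z. Wang and D. Lu, *Depth formulas and monotonicity for powers of edge and complementary edge ideals*, arXiv:2612.10682.
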